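\documentclass[aps,pra,12pt]{revtex4}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Stability Inversion in Bose-Einstein Condensates with Modulated Attractive Interaction beyond the Gaussian Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for the full three-dimensional Gross-Pitaevskii equation, that a periodic modulation of the scattering length can invert the stability of the two equilibria of a trapped attractive Bose-Einstein condensate. Near the collapse threshold of a spherical or nearly spherical trap, a sinusoidal drive of vanishing relative amplitude expels the condensate from the stable equilibrium, whereas the unstable one recurs for a number of periods that diverges at the threshold. For weak mean attraction and any trap anisotropy, a sinusoidal drive makes the wide equilibrium collapse, while the narrow one survives for at least a number of periods inversely proportional to the coupling. In a spherical trap, a train of half-sine pulses makes this inversion permanent, and the narrow width is restored exactly after every period. All results hold for open sets of initial states without any symmetry.
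\end{abstract}
\maketitle

\section{Introduction}

A periodic force can change which states of a system are stable. Well-known examples are the inverted pendulum with a vibrating pivot \cite{kapitza}, the ion in a radio-frequency trap \cite{paul}, and the atom in an intense laser field \cite{henneberger}. These effects can be understood from a few degrees of freedom. For a nonlinear wave such a description is less secure, because the drive can also feed the infinitely many modes that have been discarded.

In Bose-Einstein condensates (BECs), modulating the $s$-wave scattering length has produced collective oscillations \cite{pollack}, Faraday waves and granulation \cite{nguyen}, and matter-wave jets \cite{clark}. Variational methods, averaging, and simulations predict that it can also stabilize solitons \cite{saito,ackm,montesinos,ogren} or drive a trapped BEC into collapse \cite{abdullaev}. Exact results for the modulated Gross-Pitaevskii (GP) equation include collapse criteria \cite{konotop}, convergence to the averaged equation under fast driving \cite{scialom}, and self-similar solutions \cite{ptk}.
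A trapped attractive BEC has a wide, stable equilibrium and a narrow, unstable one, and Cairncross and Pelster proposed that the drive might exchange their roles \cite{cp}. Their evidence was a Mathieu analysis and a numerical search for divergent solutions, both within a Gaussian ansatz. To our knowledge, it has remained open whether this inversion occurs in the GP equation itself.

Here we prove that it does, at both ends of the range of couplings in which the two equilibria exist. We first treat a weak sinusoidal drive near the collapse threshold, and then a strong one at weak mean attraction. In both cases the inversion lasts for arbitrarily many periods. Finally, we construct a pulsed drive for which it lasts forever.

\section{Mean-Field Approach}

We measure times in units of $1/\omega_\rho$ and lengths in units of $a_{\rm ho}=\sqrt{\hbar/m\omega_\rho}$, where $\omega_\rho$ is the radial trap frequency. For $N$ atoms with scattering length $a(t)$, the GP equation reads
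\be
i\partial_t\psi=H\psi-\gamma(t)|\psi|^2\psi,\qquad
H=-\tfrac12\nabla^2+\tfrac12(\rho^2+\lambda^2z^2),
\label{gp}
\ee
with $\gamma=-4\pi Na/a_{\rm ho}$. The mean value of $\gamma$ is $\gamma_0>0$, and the lowest eigenvalue of $H$ is $e_0=1+\lambda/2$. All states are normalized to $\|\psi\|=1$, where $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$, and $\|\cdot\|_n$ to $L^n$. We write $K$ and $V$ for the kinetic and trap energies and put
\be
P=\int|\psi|^4d{\bf r},\qquad I=\int r^2|\psi|^2d{\bf r},\qquad E=K+V-\tfrac12\gamma P .
\ee
Distances are measured in the energy norm $\|\psi\|_\Sigma^2=K+V$, and $\dist$ denotes this distance minimized over a global phase. The letters $c$ and $C$ stand for positive constants, and $\asymp$ means equality up to such factors.

For bounded, piecewise smooth $\gamma$, Eq.~(\ref{gp}) has a unique solution, which can be continued as long as $\|\psi\|_\Sigma$ remains bounded \cite{cazenave,carles}. If this fails at a finite time, we speak of collapse. The solution obeys the energy and virial identities
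\be
\dot E=-\tfrac12\dot\gamma P,\qquad \ddot I=6E-2K-10V .
\label{virial}
\ee
We also need the inequalities
\be
c_0I^{-3/2}\le P\le C_0\big\|\nabla|\psi|\big\|^3,\qquad 2KI\ge\tfrac94+\tfrac14\dot I^2 .
\label{ineq}
\ee
The lower bound on $P$ is attained by a parabolic density, with $c_0=(15/14\pi)(3/7)^{3/2}>0.0956$. The upper bound follows from $P\le\|\psi\|_6^3$ and the sharp Sobolev inequality \cite{talenti}, with $C_0=4/(3^{3/2}\pi^2)<0.078$. The last inequality is the uncertainty relation.

The equilibria are positive solutions of
\be
(H-\mu)\phi=\gamma\phi^3 .
\label{stat}
\ee
For each $\mu<e_0$, a solution and its coupling $\gamma$ are obtained by minimizing $\langle\phi,(H-\mu)\phi\rangle/\|\phi\|_4^2$. Its fluctuation operators are $L_+=H-\mu-3\gamma\phi^2$ and $L_-=H-\mu-\gamma\phi^2$.

We say that the trap satisfies the \emph{turning-point condition} if there is an analytic family $\phi_s$ of equilibria with
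\be
\mu_s=\mu_c+s,\qquad \gamma_s=\gamma_c-\Gamma s^{2k}+O(s^{2k+1}),\qquad \Gamma>0,\quad k\in\{1,2,\dots\},
\label{fold}
\ee
such that $L_+$ has one negative eigenvalue and no kernel at $s=0$. Numerically, the collapse threshold is found to be a turning point with $k=1$ in spherical, cigar-shaped, and pancake-shaped traps \cite{huepe}. We allow any $k$ in order not to depend on this.

For $\lambda=1$ the condition follows from known theorems. For every $\mu<3/2$ the positive radial solution is unique, and $L_+$ has no radial kernel \cite{hirose,shioji}. Being the above minimizer, the solution is radially decreasing and $L_+$ has exactly one negative eigenvalue. The identity $L_+\nabla\phi=-{\bf r}\phi$ then shows that $L_+$ is positive in all nonradial sectors. Hence $\gamma$ is an analytic function of $\mu$. It vanishes both at the linear limit $\mu\to3/2$ and, by Eq.~(\ref{narrow}) below, for $\mu\to-\infty$, so its maximum has the form (\ref{fold}). By the implicit function theorem, the condition persists for $\lambda$ near 1. For $\gamma_0$ slightly below $\gamma_c$, it gives two equilibria $\phi_\pm$ with $\pm s>0$, of which $\phi_+$ is stable and $\phi_-$ unstable by the slope criterion \cite{gss}.

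At weak coupling the two equilibria exist for every $\lambda$. The wide one, $\phi_+$, minimizes $E$ on the set $K+V\le e_0+1$. Since $P$ is bounded there, $\phi_+$ has $K+V=e_0+O(\gamma_0)$, and it is stable by the argument of Ref.~\cite{cl}. The narrow one, $\phi_-$, is the solution with $\mu=-1/(2w^2)$ and $w\ll1$, which is unstable \cite{fukuizumi}. It satisfies
\be
\gamma_0\asymp w,\qquad \|\phi_-\|_w\le C,\qquad\text{where}\quad \|f\|_w=w\|\nabla f\|+\|rf\|/w .
\label{narrow}
\ee
To see this, write $\phi_-({\bf r})=(2\gamma_0w^2)^{-1/2}u({\bf r}/w)$, so that
\be
-\nabla^2u+u+w^4(\rho^2+\lambda^2z^2)u=u^3,\qquad \gamma_0=w\|u\|^2/2 .
\label{resc}
\ee
As $w\to0$, the functions $u$ form a minimizing family for $(\|\nabla u\|^2+\|u\|^2)/\|u\|_4^2$, and $\|u\|_4^2$ tends to the infimum. Such a family is relatively compact in $H^1$ up to translations ${\bf r}_w$ \cite{lions}, whence $\|u\|\asymp\|\nabla u\|\asymp1$. Multiplying Eq.~(\ref{resc}) by $\varrho^2u$ with $\varrho=|{\bf r}-{\bf r}_w|$ gives
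\be
\|\nabla(\varrho u)\|^2+\|\varrho u\|^2\le\|u\|^2+R^2\|u\|_4^4+\|u\|^2_{L^3(\varrho>R)}\|\varrho u\|_6^2 .
\ee
For large fixed $R$, compactness and the Sobolev inequality allow the last term to be absorbed on the left, so $\|\varrho u\|\le C$. The center of mass of an equilibrium lies at the origin. Therefore $\|ru\|\le\|\varrho u\|$, which proves Eq.~(\ref{narrow}).

\section{Stability Analysis near the Collapse Threshold}

We assume the turning-point condition and use the family $\phi_s$ as a collective coordinate, keeping all other modes. This is the modulation method of Ref.~\cite{weinstein}, which was applied to undriven turning points in Ref.~\cite{comech}. With $\phi=\phi_s$ and $v=\partial_s\phi$, Eq.~(\ref{stat}) and the normalization give
\be
L_+v=\phi+\gamma_s'\phi^3,\qquad L_+\phi=-2\gamma_s\phi^3,\qquad\langle\phi,v\rangle=0,
\label{ident}
\ee
and therefore $\langle\phi^3,v\rangle=-[1+O(s)]/(2\gamma_c)$. Since $\phi>0$, the operator $L_-$ is positive on the complement of $\phi$. We define $\chi\perp\phi$ by $L_-\chi=v$ and put $M_s=\langle v,\chi\rangle>0$. By the implicit function theorem, a state near the turning point has a unique decomposition
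\be
\psi=e^{-i\theta}(\phi_s+\eta_1+i\eta_2),\qquad\langle\eta_1,\chi\rangle=\langle\eta_2,\phi\rangle=0,
\ee
with small real $\eta_{1,2}$. We abbreviate
\be
y=\|\eta_1+i\eta_2\|_\Sigma,\quad p=\langle\eta_2,v\rangle,\quad\Delta=\gamma(t)-\gamma_s,\quad\beta=\dot\theta-\mu_s,
\ee
and note that normalization implies $\langle\eta_1,\phi\rangle=O(y^2)$. Equation (\ref{gp}) becomes
\begin{align}
\beta(\phi+\eta_1)-\partial_t\eta_2&=L_+\eta_1-\Delta\phi^3+R_1,\label{re}\\
\beta\eta_2+\dot s\,v+\partial_t\eta_1&=L_-\eta_2+R_2,\label{im}
\end{align}
where the projections of $R_{1,2}$ on $\phi$, $v$, and $\chi$ are $O(y^2+|\Delta|y)$. We project Eq.~(\ref{re}) on $\phi$ and Eq.~(\ref{im}) on $\chi$, using the time derivatives of the orthogonality conditions. This gives $\beta=O(y+|\Delta|)$ and the first of the following equations. The second follows by projecting Eq.~(\ref{re}) on $v$ and using Eq.~(\ref{ident}):
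\begin{align}
\dot s&=p/M_s+O(y^2+|\Delta|y),\label{sdot}\\
\dot p&=-\frac{\Delta}{2\gamma_c}[1+O(s)]+O\big(y^2+|\Delta|y+|s|^{2k-1}y\big).\label{pdot}
\end{align}

The remainder $y$ is controlled by the excess energy, evaluated with the instantaneous coupling,
\be
Z=E[\psi]-E[\phi_s]=\langle\eta_1,L_+\eta_1\rangle+\langle\eta_2,L_-\eta_2\rangle+O(|\Delta|y+y^3).
\ee
At $s=0$, the operator $L_+$ has one negative eigenvalue and $\langle\phi,L_+^{-1}\phi\rangle=\langle\phi,v\rangle=0$. It is therefore nonnegative on the complement of $\phi$, with $v$ as its only null direction \cite{weinstein}. The condition $\eta_1\perp\chi$ removes this direction. As the spectrum is discrete, we obtain $cy^2-C\Delta^2\le Z\le C(y^2+\Delta^2)$ for all small $s$ and $y$. Moreover, $\partial_sE[\phi_s]=-2\Delta\langle\phi^3,v\rangle$, so Eqs.~(\ref{virial}) and (\ref{sdot}) give $|\dot Z|\le C(|\dot\gamma|+|\Delta|)y$. Integrating the resulting inequality for $(Z+C\sup\Delta^2)^{1/2}$ yields
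\be
y(t)\le C\Big[y(t_1)+\sup_{[t_1,t]}|\Delta|+\int_{t_1}^t(|\dot\gamma|+|\Delta|)\,dt'\Big].
\label{ybound}
\ee

We now let $\gamma_0=\gamma_c-\delta$ and introduce the scales
\be
\varepsilon=(\delta/\Gamma)^{1/2k},\qquad\nu=\Big(\frac{\delta}{2\gamma_cM_0\varepsilon}\Big)^{1/2}\asymp\varepsilon^{k-1/2}.
\ee
The equilibria $\phi_\pm$ lie at $s=\pm\varepsilon+O(\varepsilon^2)$, so their separation is $D=\dist(\phi_+,\phi_-)\asymp\varepsilon$. The drive is chosen as
\be
\gamma(t)=\gamma_0-\Lambda\kappa^2\delta\cos\Omega t,\qquad\Omega=\kappa\nu,
\label{drive1}
\ee
where $\Lambda$ and $\kappa$ are independent of $\delta$. We put $\tau=\nu t$, $x=s/\varepsilon$, and $q=p/(M_0\varepsilon\nu)$, and suppose that $y(0)\le C\varepsilon\nu$. As long as $x$ and $q$ remain bounded, we have $|\Delta|+|\dot\gamma|\le C\delta$. Since $\delta/\nu\asymp\varepsilon\nu$, Eq.~(\ref{ybound}) gives
\be
y\le C\varepsilon\nu(1+\tau).
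\label{ysmall}
\ee
Equations (\ref{sdot}) and (\ref{pdot}) then reduce to
\be
x'=q,\qquad q'=1-x^{2k}+\Lambda\kappa^2\cos\kappa\tau ,
\label{reduced}
\ee
up to errors of order $\varepsilon^{1/2}(1+\tau)+\varepsilon(1+\tau)^2$. For $\tau\le\varepsilon^{-1/6}$ these errors are $O(\varepsilon^{1/3})$. The undriven case with $k=1$ is the normal form of Ref.~\cite{huepe}.

The Kramers-Henneberger substitution \cite{henneberger} $x=\xi-\Lambda\cos\kappa\tau$ turns Eq.~(\ref{reduced}) into
\be
\xi''=1-(\xi-\Lambda\cos\kappa\tau)^{2k}.
\label{kh}
\ee
The equilibria $\phi_\pm$ correspond to $\xi(0)=\Lambda\pm1$ and $\xi'(0)=0$. On bounded sets and bounded time intervals, an integration by parts shows that the flow of Eq.~(\ref{kh}) and its derivatives with respect to the initial data differ by $O(1/\kappa)$ from those of the averaged equation
\be
\xi''=-U'(\xi),\qquad U(\xi)=\int_0^\xi[F(\xi_1)-1]\,d\xi_1,\qquad F(\xi)=\int_0^{2\pi}(\xi-\Lambda\cos\vartheta)^{2k}\frac{d\vartheta}{2\pi}.
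\ee
We fix $\Lambda>1$ by the requirement $F(\Lambda-1)=1$. This is possible because $F(\Lambda-1)$ is below 1 at $\Lambda=1$ and diverges for $\Lambda\to\infty$. For $k=1$ one finds $\Lambda=4/3$.

Since $F$ is even and strictly convex, $U$ has a single well at $\xi_*=\Lambda-1$ and a single barrier at $-\xi_*$. \emph{The narrow equilibrium thus starts at rest at the bottom of the well.} Jensen's inequality gives $F\ge(\xi^2+1/2)^k$. Hence $\xi_*<1$ and, by a second application of the same inequality,
\be
U(-\xi_*)<\xi_*<1,\qquad U(\Lambda+1)>U(2)\ge2(11/6)^k-2>1 .
\label{barrier}
\ee
\emph{The wide equilibrium therefore starts above the barrier.} It remains to transfer these two facts to the GP equation.

We begin with $\phi_-$ and fix a small $\alpha>0$. The period of the averaged oscillations is analytic in their energy and diverges at the separatrix. It is therefore strictly monotonic on some annulus of closed orbits within a distance $\alpha$ of $(\xi_*,0)$. Let ${\cal T}$ be the map of Eq.~(\ref{kh}) over $\lfloor\kappa\rfloor$ drive periods, which span a time between $\pi$ and $2\pi$. On the annulus, ${\cal T}$ is an exact area-preserving perturbation, of size $O(1/\kappa)$, of an integrable twist map. For large $\kappa$, Moser's theorem \cite{moser} provides a smooth invariant circle in the annulus, on which ${\cal T}$ is smoothly conjugate to a rotation. We now keep $\kappa$ fixed.

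Near this circle we choose area-preserving coordinates $(\vartheta,J)$ such that the circle is $J=0$, its interior is $J<0$, and ${\cal T}$ acts on it by a constant shift of $\vartheta$. Area preservation then forces $|J\circ{\cal T}-J|\le CJ^2$. Over the same time, the GP evolution of $(\xi,\xi')$ differs from ${\cal T}$ by $O(\varepsilon^{1/3})$. An orbit coming from the interior can thus enter and traverse the layer $-\varepsilon^{1/6}\le J\le0$ only in steps of size $O(\varepsilon^{1/3})$, and it needs at least $c\varepsilon^{-1/6}$ steps to reach the circle. Until then $(\xi,\xi')$ stays within $C\alpha$ of $(\xi_*,0)$, also between the steps, with $C$ independent of $\kappa$. This justifies the assumed boundedness of $x$ and $q$. At the end of each drive period we have $x=\xi-\Lambda=-1+O(\alpha)$, while $y=o(\varepsilon)$ by Eq.~(\ref{ysmall}).

We turn to $\phi_+$. By Eq.~(\ref{barrier}), the averaged orbit reaches $\xi<-4$ with $\xi'<0$, and for large $\kappa$ so do all nearby orbits of Eq.~(\ref{kh}). From there on $\xi''\le-3$, because $\Lambda<2$, so that $x$ and $x'$ become arbitrarily large and negative. Consequently, the GP solution reaches a time $t_1\le C/\nu$ at which $\sigma=-s$ and $p$ satisfy
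\be
\sigma\asymp\varepsilon,\qquad\Gamma\sigma^{2k}\ge4(1+\Lambda\kappa^2)\delta,\qquad-p\asymp\sigma^{k+1/2},\qquad y\le C\sigma^{k+1/2}.
\ee
For all larger $\sigma$ up to a small constant, we have $\Delta\asymp\sigma^{2k}$ and $|\dot\gamma|\le\sigma^{2k}$. Suppose that $y\le B\sigma^{k+1/2}$ and $-p\ge\sigma^{k+1/2}/B$ with some large $B$. As long as $\sigma$ is below a constant $\sigma_0(B)$, the error terms in Eqs.~(\ref{sdot}) and (\ref{pdot}) are subdominant, and
\be
\dot\sigma\asymp-p,\qquad-\dot p\asymp\sigma^{2k}.
\ee
Integration gives $p^2\asymp\sigma^{2k+1}$ and $\int_{t_1}^t\Delta\,dt'\le C|p|$, and then Eq.~(\ref{ybound}) gives $y\le C\sigma^{k+1/2}$. None of these constants depends on $B$ or $\delta$, so the supposition persists if $B$ is large. Hence $\sigma$ reaches $\sigma_0$ within a further time $C\int_{\sigma(t_1)}^{\sigma_0}\sigma^{-k-1/2}d\sigma\le C/\nu$. At that moment $y\ll\sigma_0$, and the distance from $\phi_+$ is of order $\sigma_0$.

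An initial perturbation of size $c\varepsilon\nu$ changes $x(0)$ by $o(1)$ and $q(0)$ by $O(c)$, so both arguments apply to it. After rescaling $\alpha$, we have proved the following.

\medskip\noindent{\bf Result 1.} \emph{Let the turning-point condition hold, as it does for $\lambda$ near 1. For every $\alpha>0$ and every sufficiently large $\kappa$ there are $c,C>0$ such that, for all sufficiently small $\delta$, the drive (\ref{drive1}) acts as follows.}

(i) \emph{If $\|\psi(0)-\phi_-\|_\Sigma\le c\varepsilon\nu$, then $\dist(\psi,\phi_-)\le CD$ throughout the first $c\,\delta^{-1/(12k)}$ periods, and $\dist(\psi,\phi_-)\le\alpha D$ at the end of each of them.}

(ii) \emph{If $\|\psi(0)-\phi_+\|_\Sigma\le c\varepsilon\nu$, then $\dist(\psi,\phi_+)$ reaches the $\delta$-independent value $c$ within $C$ periods.}
\medskip

Without the drive, the escape argument applies instead to the states in (i) with $x(0)=-1$ and a fixed $q(0)<0$, so this is a true inversion. The relative amplitude $\Lambda\kappa^2\delta/\gamma_0$ vanishes at the threshold. For comparison, the variational numerics of Ref.~\cite{cp} required a relative amplitude of about 1.2 at 90\% of the critical coupling. We also note that the stabilized state cannot be frozen at the narrow width. Perturbations of Eq.~(\ref{reduced}) obey $x_1''=-2kx^{2k-1}x_1$, so every periodic orbit confined to $x<0$ is hyperbolic, whatever the waveform.

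\section{Stability Analysis at Weak Coupling}

For $\gamma_0\to0$ the two equilibria have very different sizes, and we can obtain actual collapse of $\phi_+$ for every $\lambda$. We drive at twice the radial trap frequency, with the phase $\theta_0=\arcsin(\gamma_0/A)\le\pi/4$:
\be
\gamma(t)=\gamma_0+A\sin(2t-\theta_0)=2A\sin t\,\cos(t-\theta_0).
\label{drive2}
\ee
The interaction then vanishes whenever a narrow cloud refocuses in the radial direction.

The wide state is treated by a virial argument \cite{glassey,konotop}. Let $K+V\le e_0+1$ at $t=0$, which bounds $I(0)$ and $|\dot I(0)|$. On $[0,\pi/4]$ the coupling increases and satisfies $\gamma\ge At$. By Eq.~(\ref{virial}), $E$ decreases and $\ddot I\le6(e_0+1)$, so that $I\le I_1$ with a constant $I_1$ depending only on $\lambda$. The lower bound on $P$ in Eq.~(\ref{ineq}) now gives $E\le e_0+1-c_1At$, where $c_1=c_0I_1^{-3/2}/2$. Inserting this into $\ddot I\le6E$ yields
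\be
I(\pi/4)\le I_1-c_1A(\pi/4)^3 .
\ee
This is negative once $A$ exceeds a constant $A_0(\lambda)$, so the solution must collapse earlier.

For the narrow state we study $f(t)=e^{itH}\psi(t)$ with the vector-field method \cite{cazenave,carles}. Let ${\cal O}$ be one of the six operators
\begin{align}
w\,e^{-itH}(-i\partial_j)e^{itH}&=w\,[-i\cos(\omega_jt)\,\partial_j+\omega_j\sin(\omega_jt)\,r_j],\nonumber\\
w^{-1}e^{-itH}r_je^{itH}&=w^{-1}[\cos(\omega_jt)\,r_j+i\omega_j^{-1}\sin(\omega_jt)\,\partial_j],
\end{align}
where $\omega_j=1,1,\lambda$. They commute with $i\partial_t-H$, and $\sum\|{\cal O}\psi\|\asymp\|f\|_w$. Each has the form $-ib_1\partial_j+b_2r_j$ with real coefficients, which implies the pointwise bounds
\be
|b_1|\,\big|\partial_j|\psi|\big|\le|{\cal O}\psi|,\qquad\big|{\cal O}(|\psi|^2\psi)\big|\le3|\psi|^2|{\cal O}\psi| .
\label{point}
\ee
The first gives $\ell_j\|\partial_j|\psi|\|\le\|f\|_w$, where $\ell_j^2=w^2\cos^2\omega_jt+(\omega_jw)^{-2}\sin^2\omega_jt$. Applying the Sobolev inequality after rescaling each axis, we find
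\be
\|\psi\|_6\le C\|f\|_w(\ell_\rho^2\ell_z)^{-1/3}.
\ee
The integral of $\ell_j^{-2}$ over a time $\pi/\omega_j$ equals $\pi$ for every $w$, and Eq.~(\ref{drive2}) gives $|\gamma|\le2Aw\ell_\rho$. As long as $\|f\|_w\le2B$, H\"older's inequality therefore yields, on any interval of length at most $\pi$,
\be
\int\gamma^2\|\psi\|_6^4\,dt\le CA^2w^2B^4\Big(\int\ell_\rho^{-2}dt\Big)^{1/3}\Big(\int\ell_z^{-2}dt\Big)^{2/3}\le CA^2w^2B^4 .
\label{small}
\ee

On such an interval, the Strichartz estimates for $H$ \cite{cazenave,carles} state that a solution of $i\partial_th=Hh+G$ obeys
\be
\|h\|_{L^4_tL^3_{\bf r}}\le C\|h(t_1)\|+C\|G\|_{L^{4/3}_tL^{3/2}_{\bf r}},\qquad
\Big\|\int e^{itH}G\,dt\Big\|\le C\|G\|_{L^{4/3}_tL^{3/2}_{\bf r}},
\ee
where $t_1$ is the initial time. For $h={\cal O}\psi$, Eqs.~(\ref{point}) and (\ref{small}) bound the norm of $G$ by $CAwB^2\|h\|_{L^4_tL^3_{\bf r}}$. If $AwB^2$ is small, the first estimate gives $\|h\|_{L^4_tL^3_{\bf r}}\le CB$. The second then shows that $f$ changes by at most $CAwB^3$ per period. Starting from $\|\psi(0)\|_w\le B$, we conclude that
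\be
\|e^{itH}\psi(t)-\psi(0)\|_w\le CAwB^3(1+t)\qquad\text{for}\quad1+t\le c/(AwB^2).
\ee
For small $c$ this confirms $\|f\|_w\le2B$ and excludes collapse. At $t=n\pi$ the operator $e^{itH}$ commutes with $\rho^2$, and the uncertainty relation gives $\|\rho\psi(0)\|\ge w/B$. We fix $B$ larger than the constant in Eq.~(\ref{narrow}) and obtain the following.

\medskip\noindent{\bf Result 2.} \emph{Let $\lambda>0$ be arbitrary, let $A>A_0(\lambda)$, and let $\gamma_0\asymp w$ be sufficiently small. The drive (\ref{drive2}) acts as follows.}

(i) \emph{Every state with $K+V\le e_0+1$, including a neighborhood of $\phi_+$, collapses within the first quarter of a period.}

(ii) \emph{Every state with $\|\psi(0)\|_w\le B$, including a neighborhood of $\phi_-$, survives for at least $c/(A\gamma_0)$ periods. After the $n$th of them, its radial width equals the initial one up to a relative error $CA\gamma_0n$.}

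\section{Permanent Inversion}

An inversion for all times requires an exact conservation law. In a spherical trap, $\lambda=1$, we obtain one by shaping the drive. We fix $0\le g\le1$ and repeat the waveform
\be
\gamma(t)=\begin{cases}A\,S(t),&0\le t<\pi,\\0,&\pi\le t<n\pi,\end{cases}\qquad S(t)=\sqrt{\sin^2t+g^2\cos^2t}\,.
\label{drive3}
\ee
For $g=0$ this is a train of half-sine pulses, and the interaction is never repulsive. The mean value is $\gamma_0=A\int_0^\pi S\,dt/(n\pi)$. Every $\gamma_0\le1/2$ can be realized with $40\le A\le41$ by a suitable integer $n$, since $\int_0^\pi S\,dt\ge2$ makes $n>50$. During a pause the evolution is linear, and $e^{-i\pi H}$ is a spatial reflection times a constant phase. Each pulse therefore starts from the state, up to this symmetry, in which the previous one ended.

The pulse shape is the one for which the similarity transformation of Ref.~\cite{ptk} makes the GP equation autonomous. We only need the associated invariant,
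\be
{\cal C}=S^2E-\frac{\dot I}{4}\frac{dS^2}{dt}+\frac I4\frac{d^2S^2}{dt^2}.
\ee
For $\lambda=1$, Eq.~(\ref{virial}) reads $\ddot I=4E-4I-\gamma P$. Together with $d^3S^2/dt^3=-4\,dS^2/dt$, this gives $\dot{\cal C}=SP(\gamma\dot S-S\dot\gamma)/2=0$. Hence ${\cal C}$ has one and the same value during all pulses. Using $\ddot S+S=g^2/S^3$, we rewrite it as
\be
2{\cal C}=j^2+\frac{g^2I}{S^2}-AS^3P,\qquad j=\|(S\nabla-i\dot S{\bf r})\psi\| ,
\label{inv}
\ee
where the middle term is absent for $g=0$.

We now apply a potential-well argument, as used for the autonomous equation in Ref.~\cite{holmer}. Since $S\|\nabla|\psi|\|\le j$ and $AC_0<3.2$, Eq.~(\ref{ineq}) implies
\be
2{\cal C}\ge j^2(1-3.2\,j)+g^2I/S^2 .
\label{well}
\ee
Let $I+2g^2K\le1/150$ at $t=0$. This quantity bounds both $2{\cal C}$ and $j(0)^2$. At $j=1/10$ the right-hand side of Eq.~(\ref{well}) is at least $0.0068>1/150$. By continuity, $j<1/10$ during all pulses, as long as the solution exists.

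For $g>0$, Eq.~(\ref{well}) gives $I\le2{\cal C}S^2/g^2$. Furthermore, $S\|\nabla\psi\|\le j+|\dot S|\sqrt I$ and $S\ge g$. Thus $\|\psi\|_\Sigma$ is bounded uniformly in time, and $I\le2{\cal C}$ whenever $t$ is a multiple of $\pi$.

For $g=0$ we must also exclude collapse at the end of a pulse, where $S$ vanishes. Equation (\ref{ineq}) gives $P\le2C_0Kj/S$, and hence $\gamma P/2\le0.32K$. It follows that
\be
E\ge0.68K+V,\qquad|\dot E|\le\tfrac12|\cot t|\,E .
\ee
In the first half of the pulse $E$ decreases, and in the second half $E\le E(\pi/2)(\sin t)^{-1/2}$. Then $P\le CE^{3/2}\le C(\sin t)^{-3/4}$ is integrable, and Eq.~(\ref{virial}) shows that $E$ remains bounded up to $t=\pi$. The solution thus passes through every pulse. At multiples of $\pi$ the invariant reduces to ${\cal C}=I/2$, so the width is exactly restored.

Finally, let the initial value $h$ of $K+V$ be at most $1.51$. The uncertainty relation (\ref{ineq}) gives $(I-h)^2+\dot I^2/4\le h^2-9/4<0.18^2$ at $t=0$, and $2K+I\ge3$ at all times. Equation (\ref{virial}) therefore implies
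\be
\ddot I+4I\le4h+(2h-3)+6(E-h).
\ee
For $t\le\pi/2$ the Green function $\frac12\sin2(t-t')$ is nonnegative, so that
\be
I(t)\le1.7+3\int_0^t\sin2(t-t')\,[E(t')-h]\,dt' .
\ee
On this interval $\gamma$ is nondecreasing, whence $E\le h$ and $I\le1.7$. Equation (\ref{ineq}) then gives $P\ge0.043$, and so $E-h\le-0.0215\,\gamma\le-0.0215A\sin t$. We arrive at $I(\pi/2)\le1.7-0.043A<0$, which forces collapse. This completes the proof of the following.

\medskip\noindent{\bf Result 3.} \emph{Let $\lambda=1$, $0<\gamma_0\le1/2$, and $0\le g\le1$. The drive (\ref{drive3}) with mean $\gamma_0$ and $40\le A\le41$ acts as follows.}

(i) \emph{Every state with $K+V\le1.51$ collapses within the first half of the first pulse.}

(ii) \emph{Every state with $I+2g^2K\le1/150$ exists for all times. For $g=0$, its mean square radius returns exactly to $I(0)$ at every multiple of $\pi$. For $g>0$, it is at most $I(0)+2g^2K(0)$ at these times, and the energy norm is bounded uniformly in time.}

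\emph{For sufficiently small $\gamma_0$ and $g\le w^2$, the equilibrium $\phi_+$ lies in the interior of the first set and $\phi_-$ in the interior of the second.}
\medskip

The last assertion follows from $\|\phi_+\|_\Sigma^2=3/2+O(\gamma_0)$ and from Eq.~(\ref{narrow}), which gives $I+2g^2K\le Cw^2$ for $\phi_-$.

\section{Conclusions}

We have shown that the inversion proposed in Ref.~\cite{cp} is a property of the three-dimensional GP equation and does not rely on the Gaussian ansatz. Near the collapse threshold, a weak sinusoidal drive moves the narrow equilibrium to the bottom of an effective well and lifts the wide one above its barrier. At weak coupling, the narrow state escapes the attraction by expanding while it is strong and refocusing only when it is weak. With shaped pulses, this leads to the complete reversal for all times: the formerly stable state collapses, and the formerly unstable one never does. In each case the surviving condensate breathes and returns to the narrow width once per period. The breathing is small near the threshold and large at weak coupling.

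Our results have definite limits. They cover the two ends of the coupling range but not the region between them, and they depend on the phase at which the drive is switched on. For sinusoidal driving we obtain diverging, but not infinite, lifetimes, and we do not expect the exponent in Result 1 to be optimal. Near the threshold we have proved that the wide state escapes, but not that it collapses, and for strongly anisotropic traps we have assumed the turning-point condition. On the other hand, the analysis near the threshold uses little more than this condition and the discreteness of the spectrum. We therefore expect it to extend to dipolar condensates, where a similar inversion was suggested in Ref.~\cite{cp}.

\end{document}
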